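\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\z}{\mathbb Z}
\newcommand{\n}{\mathbb N}
\newcommand{\rr}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[The complexity of nearly continuous Kakutani equivalence]{Nearly Continuous Kakutani Equivalence and Finitary Isomorphism are Complete Analytic Equivalence Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two ergodic homeomorphisms of Polish probability spaces are \emph{finitarily isomorphic} if they are isomorphic by a map that is a homeomorphism off null sets. They are \emph{nearly continuously Kakutani equivalent} if they induce finitarily isomorphic transformations on nearly clopen sets. On the standard examples these relations behave like their measurable counterparts: entropy classifies independent processes, and adding machines, irrational rotations and the Morse minimal system lie in one Kakutani class.

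We prove that every analytic equivalence relation is Borel reducible to each of these two relations. This is true already for strictly ergodic subshifts that are all measurably isomorphic to one adding machine, or all measurably isomorphic to a given Bernoulli shift. For nearly continuous Kakutani equivalence it is also true for the strictly ergodic models of the binary odometer, and for those of the Morse system. Thus the nearly continuous classification of a single measurable isomorphism class can be strictly harder than the measurable classification of all ergodic transformations.
\end{abstract}

\maketitle

\section{Introduction} \label{introduction}

The nearly continuous category lies between ergodic theory and topological dynamics. Its objects are triples $(X,\mu,T)$ in which $T$ is an ergodic homeomorphism of a Polish probability space $(X,\mu)$. A map is \emph{nearly continuous}, or \emph{finitary}, if its restriction to some set of full measure is continuous, and a set is \emph{nearly clopen} if its indicator function is nearly continuous. A \emph{finitary isomorphism} is a measurable isomorphism that is nearly continuous together with its inverse. (By Lavrentiev's theorem, the sets of full measure can then be taken to be invariant $G_\delta$ sets.) Two systems are \emph{nearly continuously Kakutani equivalent} if they induce finitarily isomorphic transformations on nearly clopen sets of positive measure. The equivalence is \emph{even} if the two sets have the same measure. Rudolph and Springer \cite{RS} showed that the even relation agrees with the one that del Junco, Rudolph and Weiss \cite{JRW} had defined by means of orbit equivalences.

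Much of the work in this category has aimed at recovering the measurable classification theorems. Keane and Smorodinsky \cite{KS} proved Ornstein's theorem \cite{O} with finitary maps, Denker and Keane \cite{DK} set up the general theory, and del Junco and \c Sahin \cite{JS} proved Dye's theorem in it. In the measurable Kakutani theory, the loosely Bernoulli systems of a given entropy form one even equivalence class \cite{ORW}. Nearly continuous versions of this fact have been obtained one family at a time: for Markov chains \cite{RR2}, adding machines \cite{RR1}, irrational rotations \cite{DR}, a class of rank one maps containing Chacon's \cite{RS}, and minimal isometries \cite{Spr}. Dykstra and \c Sahin \cite{DS} added the Morse minimal system to the class of the binary odometer. They expressed the hope that a general method might eventually treat large classes of systems, possibly all loosely Bernoulli systems of entropy zero.

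It is also known that the two categories differ. In \cite{JRW}, near unique ergodicity is used to separate nearly continuous from measurable Kakutani equivalence. Gabor \cite{G} showed that Sinai's factor theorem and the weak Pinsker property have no finitary versions, and that a finitary factor of an independent process need not be finitarily isomorphic to one. These results leave open how large the difference is. A measurable class might, for instance, split into nearly continuous classes that a few further invariants would tell apart.

Borel reducibility makes the question precise. An equivalence relation $E$ on a Polish space is \emph{Borel reducible} to another, $E'$, if there is a Borel map $f$ with $\xi\,E\,\eta \iff f(\xi)\,E'\,f(\eta)$. An analytic equivalence relation is \emph{complete} if every analytic equivalence relation is Borel reducible to it. Louveau and Rosendal \cite{LR} found the first natural examples, and isomorphism of separable Banach spaces is another \cite{FLR}. Completeness in this sense is much stronger than being a complete analytic \emph{set} of pairs. The weaker property is known for measurable isomorphism \cite{FRW}, for measurable Kakutani equivalence \cite{GeK}, and for conjugacy of Cantor minimal systems \cite{DGKKK}; the last of these relations has exactly the complexity of graph isomorphism \cite{DDSWY}. Measurable isomorphism and topological conjugacy cannot be complete equivalence relations, because they come from actions of Polish groups \cite{KL}.

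By a \emph{process} we mean an ergodic shift invariant measure on $\Sigma^\z$, with $\Sigma$ finite, regarded as a system on its support. The processes over $\Sigma$ form a Polish space in the weak$^*$ topology. A \emph{strictly ergodic model} of a system $Y$ is a process that is measurably isomorphic to $Y$ and whose support is minimal and uniquely ergodic. Our main result is the following.

\begin{theorem} \label{main}
There is an adding machine $\Omega$ with the following property. Let $Y$ be either $\Omega$ or a Bernoulli shift of finite positive entropy, and let $E$ be an analytic equivalence relation on $\{0,1\}^\n$. Then there is a continuous map $\xi\mapsto Y_\xi$, from $\{0,1\}^\n$ to the strictly ergodic models of $Y$ over some finite alphabet, for which the following are equivalent:
\begin{enumerate}
\item $\xi\,E\,\eta$;
\item $Y_\xi$ and $Y_\eta$ are finitarily isomorphic;
\item $Y_\xi$ and $Y_\eta$ are nearly continuously even Kakutani equivalent;
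\item $Y_\xi$ and $Y_\eta$ are nearly continuously Kakutani equivalent.
\end{enumerate}
\end{theorem}

The theorems of \cite{RR1} and \cite{DS} allow us to carry the Kakutani part of this statement over to the two systems of \cite{DS}.

\begin{theorem} \label{morse}
If $Y$ is the binary odometer or the Morse minimal system, then the conclusion of Theorem \ref{main} holds with condition {\rm (2)} omitted.
\end{theorem}

\begin{corollary} \label{complete}
On the space of processes over an alphabet with at least eight letters, finitary isomorphism, nearly continuous even Kakutani equivalence and nearly continuous Kakutani equivalence are complete analytic equivalence relations. Each has a class that is not Borel, and none is Borel reducible to the orbit relation of a Borel action of a Polish group.
\end{corollary}

In particular, measurable isomorphism of arbitrary ergodic transformations reduces to finitary isomorphism of Bernoulli processes of one fixed entropy, and there is no reduction in the other direction. In the same way, the whole measurable Kakutani problem reduces to the nearly continuous Kakutani problem for models of the binary odometer. All of our examples are nearly uniquely ergodic, so the invariant of \cite{JRW} does not distinguish them. We do not decide whether the finitary isomorphism class of an independent process is Borel, a question of Austin recorded in \cite{G}.

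\section{Skeletons and Flags} \label{overview}

We begin with an informal account of the construction. Each basic example is the process generated by a function on $\Omega$ with three binary components, which we call the marker, the flag and the skeleton. The markers allow the point of $\Omega$ to be read off continuously. Every measurable isomorphism between two examples is therefore a rotation of $\Omega$, and the issue is which rotations are finitary.

The \emph{flags} carry the parameter $\xi$. They are sparse symbols, organized into levels $k$ and channels $j$. A flag of high level can turn up in a typical local context without warning. A finitary code can therefore move the flags of one channel by a bounded amount, but no further. The bound may depend on the channel, and the rotation supplies one free choice at each level. Finitary isomorphism thus becomes a condition of the form ``there is a sequence of bounds such that at every level some choice respects them.'' The idea that such conditions are universal is due to Louveau and Rosendal \cite{LR}. Sparse modifications were used to obstruct finitary codes in \cite{G}.

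A Kakutani equivalence may also change time, and the \emph{skeleton} is there to prevent this. The usual $\bar f$ estimates cannot do the job: by a theorem of Garc\'ia-Ramos and Kwietniak \cite{GK}, any two orbits in a strictly ergodic model of $\Omega$ can be matched with error of density zero. The words of our skeleton are indeed close in pairs. What we prove is that they cannot all be matched \emph{simultaneously}. A finitary code would produce such a simultaneous matching unless its time change were bounded. The words are built from the patterns of Feldman \cite{F}.

\subsection{The Organization of the Paper}
\begin{description}
\item[Sections \ref{ncprelim} - \ref{normalform}] We collect facts about nearly continuous maps, and express an arbitrary analytic equivalence relation through bounded displacements.
\item[Sections \ref{skeleton} - \ref{flags}] We build the skeleton, prove the lemma on simultaneous matching, and define the examples.
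\item[Section \ref{forward}] We show that equivalent parameters give finitarily isomorphic examples.
\item[Section \ref{kakutani}] We show that Kakutani equivalent examples have equivalent parameters.
\item[Section \ref{proofs}] We pass to Bernoulli shifts, the binary odometer and the Morse system.
\end{description}

\section{Nearly Continuous Preliminaries} \label{ncprelim}

Throughout, $\n=\{1,2,\ldots\}$ and every shift is denoted by $T$. A \emph{cylinder of radius $r$} is obtained by fixing the coordinates in $[-r,r]$. A function with finite range on a process is nearly continuous exactly when almost every point lies in a cylinder on which the function is almost everywhere constant. A map into a subshift is nearly continuous exactly when each of its coordinates is.

\begin{lemma} \label{basic}
Let $X$ be a process.
\begin{enumerate}
\item If $\Phi$ is nearly continuous with finite range and $\varepsilon>0$, then for some $r$ the cylinders of radius $r$ on which $\Phi$ is almost everywhere constant have total measure greater than $1-\varepsilon$.
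\item $X$ is strictly ergodic if and only if the ergodic averages of the indicator of each cylinder converge uniformly on a set of full measure. In that case the same is true of every nearly continuous real function with finite range, and every nearly clopen set of positive measure has essentially bounded return time.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the description above. A set of full measure is dense in the support, so the condition in (2) is the usual criterion for unique ergodicity of the support. A uniquely ergodic system whose measure has full support is minimal. By (1), a nearly continuous real function with finite range lies almost everywhere between two locally constant functions whose integrals are arbitrarily close. This gives the remaining assertions.
\end{proof}

\begin{lemma} \label{analytic}
The three relations in Corollary \ref{complete} are analytic equivalence relations.
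\end{lemma}

\begin{proof}
Only the transitivity of the Kakutani relations and the analyticity need comment. Suppose that two equivalences use the sets $A$ and $A'$ in their common system. Choose $t$ so that $A''=A\cap T^{-t}A'$ has positive measure. Restrict the equivalences to $A''$ and $T^tA''$, and join them by $T^t$. The result is an equivalence, and it is even if the given ones are.

A nearly continuous function with finite range is specified by a sequence of cylinders with a value attached to each: at $x$ it takes the value of the first listed cylinder containing $x$. Such lists form a Polish space, and the value is jointly Borel in the list and $x$. An equivalence between $\mu$ and $\nu$ is specified by countably many lists, one for each of the two inducing sets and one for each coordinate of the map and of its inverse. We require that the functions be defined almost everywhere, that the sets have positive (or equal positive, or full) measure, and that the maps be mutually inverse, intertwine the induced transformations, and preserve the normalized measures of cylinders. These are countably many conditions on the $\mu$- and $\nu$-measures of sets that depend on the lists in a jointly Borel way. They define a Borel set by \cite[17.25]{Ke}, and the relation is a projection of that set.
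\end{proof}

\section{A Normal Form for Analytic Equivalence Relations} \label{normalform}

Let $V_k=\{0,1\}^k$, and write $\xi|k\in V_k$ for the first $k$ terms of $\xi\in\{0,1\}^\n$. Put $\mathcal E_k=V_k\times V_k\times\{1,\ldots,k\}^k$. Fix odd primes $p_1<p_2<\cdots$ with $p_k\geq(2k+1)^{|\mathcal E_k|}$. Let $\chi:\mathcal E_k\to\z/p_k$ assign to the elements of $\mathcal E_k$ the successive powers $1,\,2k+1,\,(2k+1)^2,\ldots$. Balanced expansions in base $2k+1$ are unique, so
\begin{equation} \label{dissociated}
\text{the sums } \sum_{e\in\mathcal E_k}c(e)\chi(e), \text{ with } c(e)\in\z \text{ and } |c(e)|\leq k, \text{ are distinct in } \z/p_k .
\end{equation}

\begin{proposition} \label{normal}
Let $E$ be an analytic equivalence relation on $\{0,1\}^\n$. There are functions
\[ a^u_{j,o}:\z/p_k\to\{0,1,\ldots,k\} \qquad (1\leq j<k,\ \ u,o\in V_k) \]
such that $\xi\,E\,\eta$ if and only if there exist $\alpha\in\n^\n$ and elements $g_k\in\z/p_k$ with
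\begin{equation} \label{bounded}
\big|a^{\xi|k}_{j,o}(h)-a^{\eta|k}_{j,o}(h+g_k)\big|\leq\alpha(j) \qquad\text{for all } j<k,\ o\in V_k,\ h\in\z/p_k .
\end{equation}
\end{proposition}

\begin{proof}
Write $E$ as the projection of a closed set $\mathcal K\subset\{0,1\}^\n\times\{0,1\}^\n\times\n^\n$. Call $e=(u,u',\sigma)\in\mathcal E_k$ \emph{admissible} if some $(\xi,\xi',\beta)\in\mathcal K$ has $\xi|k=u$, $\xi'|k=u'$ and $\sigma(j)=\min(\beta(j),k)$ for $j\leq k$. Form a graph on $V_k\times\z/p_k$ as follows. For each admissible $e=(u,u',\sigma)$ and each $h$, insert an edge from $(u,h)$ to $(u',h+\chi(e))$, called a \emph{lift} of $e$, and give it \emph{$j$-length} $\sigma(j)\geq1$. Paths may traverse edges in either direction. Let $\delta_j$ be the minimum of $k$ and the path metric for $j$-length. As in the Kuratowski embedding, set
\[ a^u_{j,o}(h)=\delta_j\big((u,h),(o,0)\big). \]

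Suppose $(\xi,\eta,\beta)\in\mathcal K$. Let $e\in\mathcal E_k$ be the admissible triple it determines, and put $g_k=\chi(e)$. Then $(\xi|k,h)$ and $(\eta|k,h+g_k)$ are joined by an edge of $j$-length at most $\beta(j)$. The triangle inequality gives \eqref{bounded} with $\alpha=\beta$.

Conversely, assume \eqref{bounded}. Fix $m$, and take $k$ larger than $m,\alpha(1),\ldots,\alpha(m)$. Apply \eqref{bounded} with $o=\xi|k$ and $h=0$. For each $j\leq m$ we obtain a path $P_j$ from $(\xi|k,0)$ to $(\eta|k,g_k)$ of $j$-length at most $\alpha(j)$. It has fewer than $k$ edges. Let $c_j(e)$ be the number of times that $P_j$ traverses a lift of $e$ forwards, less the number of times backwards. Then $\sum_ec_j(e)\chi(e)=g_k$, so by \eqref{dissociated} all the $c_j$ are the same function $c$.

Each $e=(u,u',\sigma)$ with $c(e)\neq0$ is used by every $P_j$. Hence there are at most $\alpha(1)$ such triples, and each has $\sigma(j)\leq\alpha(j)<k$ for all $j\leq m$. View them as edges on $V_k$. If $\xi|k\neq\eta|k$, then $c$ is a unit flow from $\xi|k$ to $\eta|k$, so its support connects these vertices. In all cases we obtain $t\leq\alpha(1)$ and triples $(\xi_i,\xi_i',\beta_i)\in\mathcal K$, $1\leq i\leq t$, with two properties. First, $\beta_i(j)\leq\alpha(j)$ for $j\leq m$. Second, the unordered pairs $\{\xi_i|m,\xi_i'|m\}$ form a chain from $\xi|m$ to $\eta|m$.

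Now let $m\to\infty$. Along a subsequence, $t$ and the orientations of the pairs are constant, and all the triples converge, since each coordinate of $\beta_i$ is eventually bounded. The limits lie in $\mathcal K$ and form a finite chain of $E$-related pairs from $\xi$ to $\eta$. So $\xi\,E\,\eta$.
\end{proof}

We fix $E$ and these functions for the rest of the paper. It is convenient to allow one more value $o=*$, with $a^u_{j,*}=0$. This has no effect on \eqref{bounded}.

\section{The Skeleton} \label{skeleton}

\subsection{The Adding Machine}

Let $\z_2$ be the group of $2$-adic integers, and let
\[ \Omega=\z_2\times\prod_{k\geq1}\z/p_k , \]
with Haar measure and the map $\omega\mapsto\omega+1$. This adding machine does not depend on $E$.

In order to reach positive entropy later, we carry along a strictly ergodic process $B$ that has no root of unity other than $1$ as an eigenvalue. It may be a single point. Such a system is disjoint from $\Omega$, so $\Omega\times B$ is strictly ergodic.

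We shall choose powers of two $1=\ell_0<\ell_1<\cdots$. Put $L_k=\ell_kp_1\cdots p_k$. The \emph{digits} $d_i=d_i(\omega)\in\{0,\ldots,\ell_i/\ell_{i-1}-1\}$ are defined by $\omega\equiv\sum_{i\leq k}d_i\ell_{i-1}\pmod{\ell_k}$. They are independent and uniformly distributed. A \emph{$k$-block} of $\omega$ is an interval of times $[t,t+\ell_k)$ with $\omega+t\equiv0\pmod{\ell_k}$. Its \emph{phase} is $\omega+t$ modulo $L_k$. Along an orbit of $\Omega\times B$, a $k$-block also has a \emph{$B$-word}, the word of length $\ell_k$ that the second coordinate reads on it. We treat blocks as intervals of real numbers when convenient.

By minimality there is a number $\rho_k$ such that, in every orbit of $\Omega\times B$, every interval of length $\rho_k$ contains a $k$-block with any prescribed phase and $B$-word. It depends only on $B$, $k$ and $\ell_k$.

\subsection{The Word Sets $\W_k$}

Let $\W_0=\{0,1\}$. Suppose that $\W_{k-1}=\{v_1,\ldots,v_N\}$ is a set of $N\geq2$ binary words of length $\ell=\ell_{k-1}$. Choose powers of two $D$, $J$, $n$, $M$, in this order, with
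\begin{gather}
D\geq k(N+1) \quad\text{and}\quad D\geq3\rho_{k-1}, \label{Dchoice}\\
N(1-D^{-2})^J\leq2^{-k-3}, \label{Jchoice}\\
n\geq4kJ\big(k(2^k+1)\ell+1\big), \label{nchoice}\\
M\geq2^{n+k+4}kD^{2n+1}. \label{Mchoice}
\end{gather}
Put $H=M\ell$ and $\ell_k=nH$. These letters always refer to stage $k$ unless they carry a subscript. Note that $J/n\leq2^{-k}$.

For $1\leq i\leq n$, the \emph{pattern} $F_i$ consists of the first $M$ terms of the periodic sequence in $\W_{k-1}$ with period
\[ \underbrace{v_1\cdots v_1}_{D^{2i}}\ \underbrace{v_2\cdots v_2}_{D^{2i}}\ \cdots\ \underbrace{v_N\cdots v_N}_{D^{2i}} . \]
Each of the indicated stretches is a \emph{run}; as a binary word it has length $D^{2i}\ell$. We use the following observation repeatedly:
\begin{equation} \label{allruns}
\text{an interval of length } (N+1)D^{2i}\ell \text{ inside } F_i \text{ contains a run of every } v\in\W_{k-1}.
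\end{equation}

A concatenation $w$ of $nM$ words from $\W_{k-1}$ has $nM$ \emph{slots}, numbered from $0$, and we write $w[d]$ for the word in slot $d$. We group the slots into $n$ consecutive \emph{segments} of $M$ slots each. The $i$-th segment is \emph{regular} if it equals $F_i$.

\begin{definition}
The set $\W_k$ consists of all concatenations of $nM$ words from $\W_{k-1}$ in which at most $J$ segments are not regular. The \emph{reference word} is $R_k=F_1F_2\cdots F_n$.
\end{definition}

The irregular segments are arbitrary. In particular, any word of $\W_{k-1}$ can be placed in any slot.

\subsection{The Skeleton of a Point}

For $\omega\in\Omega$ and $K>k$, consider the word
\[ R_K[d_K][d_{K-1}]\cdots[d_{k+1}]\in\W_k . \]
It is unchanged when $K$ is replaced by $K+1$, unless $R_{K+1}[d_{K+1}]$ and $R_K$ differ in slot $d_K$. That event has probability at most $J_K/n_K\leq2^{-K}$. By the Borel--Cantelli lemma, for almost every $\omega$ and every $k$ the word is eventually constant in $K$. Call its limit $w_k(\omega)$. It depends only on the digits $d_i$ with $i>k$, and $w_{k-1}(\omega)=w_k(\omega)[d_k]$.

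The \emph{skeleton symbol} of $\omega$ is $w_0(\omega)\in\{0,1\}$. On each $k$-block the skeleton symbols spell a word of $\W_k$, which we call the \emph{word} of the block. We accordingly speak of the slots, segments and runs of a block.

\subsection{Simultaneous Matching}

A \emph{$C$-clock} is an increasing map $\tau:\rr\to\rr$ such that $C^{-1}|t-t'|\leq|\tau(t)-\tau(t')|\leq C|t-t'|$. For $w\in\W_k$, lay copies of $w$ periodically along $\rr$, with letters of unit length and one copy starting at $0$. For $m\leq k$, let $w\langle t\rangle_m$ be the word of $\W_m$ occupying the interval $[i\ell_m,(i+1)\ell_m)$ that contains $t$.

\begin{lemma} \label{matching}
Let $1\leq C\leq m\leq k$, and let a $C$-clock $\tau_w$ be given for every $w\in\W_k$. The set of $z\in[0,\ell_k)$ for which $w\langle\tau_w(z)\rangle_m$ is the same for all $w\in\W_k$ has Lebesgue measure at most $\ell_k/4$.
\end{lemma}

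\begin{proof}
We prove the bound $\ell_k\sum_{m<i\leq k}2^{-i-2}$ by induction on $k$. If $k=m$ the set is empty, because $w\langle t\rangle_m=w$. Let $k>m$. For $0\leq i\leq n$, a \emph{cell of order $i$} is an interval $[tc_i,(t+1)c_i)$, where $t\in\z$ and $c_i=D^{2i+1}\ell$. These cells are nested, and $c_n$ divides $\ell_k$.

For each $S\subset\{1,\ldots,n\}$ with $|S|\leq J$, choose $i'\notin S$. Let $w_S\in\W_k$ be obtained from $R_k$ by putting $F_{i'}$ in place of every $F_i$ with $i\in S$. Thus every segment of $w_S$ is a pattern whose index lies outside $S$.

Discard each cell $Q\subset[0,\ell_k)$ of order $n$ such that, for some $S$, the interval $\tau_{w_S}(Q)$ is not contained in one segment. For a fixed $S$, the image of $[0,\ell_k)$ contains at most $Cn+1\leq2kn$ endpoints of segments, and each endpoint accounts for at most one cell. By \eqref{Mchoice}, the discarded cells have total length at most $2^n\cdot2kn\cdot c_n\leq2^{-k-3}\ell_k$.

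Let $Q$ be a remaining cell. Let $S(Q)$ be the set of $i$ such that some $\tau_{w_S}$ maps $Q$ into a segment of $w_S$ equal to $F_i$. We claim that $|S(Q)|>J$. Otherwise $w_{S(Q)}$ is defined, and its clock maps $Q$ into a pattern whose index is not in $S(Q)$, which is absurd.

Fix $v\in\W_{k-1}$. Let $i\in S(Q)$, and let $w$ be a word whose clock maps $Q$ into a copy of $F_i$. If $Q'\subset Q$ is a cell of order $i$, then $\tau_w(Q')$ has length at least $c_i/C\geq(N+1)D^{2i}\ell$. By \eqref{allruns} it contains a run of $v$. The preimage of this run has length at least $D^{2i}\ell/C\geq2c_{i-1}$, so it contains a cell of order $i-1$. Thus every cell of order $i$ in $Q$ contains a cell of order $i-1$, of relative length $D^{-2}$, that $\tau_w$ maps into a run of $v$.

Go through the indices $i\in S(Q)$ in decreasing order, removing these subcells as we go. When we reach $i$, what is left of $Q$ is a union of cells of order $i$, and the proportion $D^{-2}$ of it is removed. At the end at most the proportion $(1-D^{-2})^J$ of $Q$ is left. Sum over $v$ and use \eqref{Jchoice}. We find that, outside a set of measure $2^{-k-2}\ell_k$, the interval $[0,\ell_k)$ is a union of intervals $I=[t\ell,(t+1)\ell)$ with this property: for every $v\in\W_{k-1}$ there is a $w(v)\in\W_k$ whose clock maps $I$ into a run of $v$.

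Runs begin at multiples of $\ell$, so for $z\in I$ we have
\[ w(v)\langle\tau_{w(v)}(z)\rangle_m=v\langle\tau_{w(v)}(z)\rangle_m . \]
Applying the inductive hypothesis to the clocks $z\mapsto\tau_{w(v)}(z+t\ell)$, $v\in\W_{k-1}$, completes the proof.
\end{proof}

\section{The Flags and the Systems $X_\xi$} \label{flags}

\subsection{Stations and Channels}

We define recursively a set $\Gamma_k$ of slot numbers at stage $k$, called \emph{stations}. Neither $0$ nor $1$ will be a station. Once $\Gamma_1,\ldots,\Gamma_k$ are known, define for $1\leq j\leq k$ the \emph{channel} $\Lambda_{k,j}$ to be the set of integers in $[0,\ell_k)$ whose digits satisfy
\[ d_1=\cdots=d_{j-1}=0,\qquad d_j=1,\qquad d_i\notin\Gamma_i\ \text{ for all } i\leq k . \]
A \emph{label} at stage $k$ is a triple $(j,o,s)$ with $1\leq j<k$, $o\in V_k\cup\{*\}$ and $0\leq s<|\Lambda_{k-1,j}|$. There are at most $k(2^k+1)\ell_{k-1}$ labels. Enumerate them, and give the $t$-th label ($t=1,2,\ldots$) the station $4kJMt$. This defines $\Gamma_k$.

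By \eqref{nchoice}, the starting points of the stations in a $k$-block are at distance at least $4kJH$ from one another and from both ends of the block. Also $d_k\in\Gamma_k$ with probability at most $1/M\leq2^{-k}$. It follows that $|\Lambda_{k,j}|\geq2^{k-j}$. Directly from the definition, if $j\leq K\leq k$ then
\begin{equation} \label{channelshape}
\Lambda_{k,j}\cap[t\ell_K,(t+1)\ell_K) \ \text{ is either empty or equal to } \ t\ell_K+\Lambda_{K,j}.
\end{equation}
Let $\lambda_{k,j}(0)<\lambda_{k,j}(1)<\cdots$ enumerate $\Lambda_{k,j}$. The argument of $\lambda_{k,j}$ is read modulo $|\Lambda_{k,j}|$.

\subsection{Flags}

Fix $\xi\in\{0,1\}^\n$. Consider a $k$-block whose phase is congruent to $h$ modulo $p_k$. For each label $(j,o,s)$ at stage $k$, with station $d$, place a \emph{flag of level $k$} in this block at the position
\begin{equation} \label{flagposition}
d\,\ell_{k-1}+\lambda_{k-1,j}\big(s+a^{\xi|k}_{j,o}(h)\big),
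\end{equation}
measured from the start of the block. Put $f_\xi(\omega)=1$ if $\omega$ has a flag of some level at time $0$, and $f_\xi(\omega)=0$ otherwise.

The flags of level at most $k$ in a $k$-block are determined by its phase and by $\xi|k$. If $\omega$ has a flag of level $k$ at time $0$, then $k$ is the least index $i$ with $d_i(\omega)\in\Gamma_i$. This has two consequences. Flags of different levels never coincide, and
\begin{equation} \label{oneflag}
\text{a $k$-block contains at most one flag of level greater than $k$.}
\end{equation}
For \eqref{oneflag}, note that the digits above $k$ are constant on the block. They determine the level and the station of any such flag, and a station holds one flag of its own level. We call a $k$-block \emph{clean} if it contains no flag of level greater than $k$.

\subsection{The Systems $X_\xi$}

For $\omega\neq0$, the \emph{marker} of $\omega$ is the parity of the largest $k\geq0$ with $\omega\equiv0\pmod{L_k}$. The \emph{$\xi$-name} of $\omega$ is the sequence in $(\{0,1\}^3)^\z$ whose term at time $t$ lists the marker, the skeleton symbol and the value of $f_\xi$ at $\omega+t$. Let $X_\xi$ be the process given by the distribution of the $\xi$-name, and put $Z_\xi=X_\xi\times B$.

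\begin{proposition} \label{model}
Each $X_\xi$ is a strictly ergodic model of $\Omega$, and there is a continuous factor map $\pi:X_\xi\to\Omega$ that sends the $\xi$-name of $\omega$ to $\omega$. Each $Z_\xi$ is strictly ergodic. The map $\xi\mapsto X_\xi$ is continuous.
\end{proposition}

\begin{proof}
Suppose $\omega$ is known modulo $L_{k-1}$, and look at the times $t$ with $\omega+t\equiv0\pmod{L_{k-1}}$. At such a time the marker can have the parity of $k$ only if $\omega+t\equiv0\pmod{L_k}$. It does have this parity at one or both of any two consecutive times of the latter kind. By induction, the markers in $[0,2L_k)$ determine $\omega$ modulo $L_k$. This defines $\pi$, and shows that $X_\xi$ is measurably isomorphic to $\Omega$.

Consider two $k$-blocks with the same phase, in any two names. Their words differ in at most $2J$ segments. Their markers agree except possibly at the first position, and by \eqref{oneflag} their flags differ in at most two positions. So all names are uniformly close, in the average Hamming distance, to translates of one sequence of period $L_k$, with an error $2J/n+3/\ell_k$ that tends to $0$. Frequencies of words therefore converge uniformly, and Lemma \ref{basic} shows that $X_\xi$ is strictly ergodic. Since $B$ is disjoint from $\Omega$, so is $Z_\xi$.

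Finally, if $\xi|k=\xi'|k$, then $f_\xi=f_{\xi'}$ outside a set of measure $\sum_{i>k}2^{-i}$. This gives the continuity.
\end{proof}

We also write $\pi$ for the factor map $Z_\xi\to\Omega$. From now on, points of $X_\xi$ and $Z_\xi$ are taken outside a suitable invariant null set, so that they come from names. The \emph{type} of a $k$-block in a point of $Z_\xi$ consists of its phase, its word and its $B$-word.

\begin{lemma} \label{clean}
Let $x\in Z_\xi$.
\begin{enumerate}
\item The type of a clean $k$-block determines all symbols of $x$ on it, except the marker at its first position.
\item Every interval of length $3\rho_k$ inside one segment of a $(k+1)$-block contains a clean $k$-block with any prescribed phase and $B$-word.
\item For any choice of a phase, a word in $\W_k$ and a $B$-word, $x$ contains a clean $k$-block of that type.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from the definitions. The interval in (2) contains three $k$-blocks with the prescribed phase and $B$-word. The segment contains at most one flag of level $k+1$ and, by \eqref{oneflag}, at most one of higher level. So one of the three blocks is clean. For (3), a regular segment of a $(k+1)$-block contains a run of the prescribed word. By \eqref{Dchoice} this run has length at least $3\rho_k$, and (2) applies.
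\end{proof}

\section{Finitary Isomorphism} \label{forward}

\begin{proposition} \label{sufficiency}
If $\xi\,E\,\eta$, then $X_\xi$ and $X_\eta$ are finitarily isomorphic.
\end{proposition}

\begin{proof}
Let $\alpha$ and $(g_k)$ satisfy \eqref{bounded}, and put $g=(0,g_1,g_2,\ldots)\in\Omega$. Let $\phi$ send the $\xi$-name of $\omega$ to the $\eta$-name of $\omega+g$. This is a measurable isomorphism. The situation is symmetric in $\xi$ and $\eta$, so it is enough to show that the symbol of $\phi(x)$ at time $0$ is a nearly continuous function of $x$.

Adding $g$ changes neither the digits nor the skeleton. The marker of $\pi(x)+g$ is a nearly continuous function of $x$. It remains to treat the flags. By \eqref{bounded} and \eqref{flagposition}, the map $\phi$ moves each flag of level $k$ with label $(j,o,s)$ by at most $\alpha(j)$ steps in the cyclic order of $\Lambda_{k-1,j}$, within its station.

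For $j\leq K$, let the \emph{good set} $\mathcal G_{j,K}$ consist of those $x$ such that
\begin{itemize}
\item the first nonzero digit of $\pi(x)$ is $d_j$;
\item the residue of $\pi(x)$ modulo $\ell_K$ is not among the $\alpha(j)$ smallest or the $\alpha(j)$ largest elements of $\Lambda_{K,j}$;
\item the $K$-block of $x$ containing time $0$ is clean.
\end{itemize}
This set is clopen up to a null set. Indeed, flags of different levels do not coincide, so a $K$-block is clean exactly when it shows only the flags predicted by its phase. The second and third conditions fail on a set of measure at most $2\alpha(j)/\ell_K+2^{-K}$. Hence almost every point lies in some good set.

Let $x\in\mathcal G_{j,K}$, and suppose that $\phi(x)$ has a flag of level $k>K$ at time $0$. This flag belongs to channel $j$. By \eqref{channelshape} and the second condition, the $\alpha(j)$ positions of the channel on either side of it lie in the same $K$-block. So the flag of $x$ with the same label lies in that block, contrary to the third condition. Thus on $\mathcal G_{j,K}$ only flags of level at most $K$ can appear at time $0$ in $\phi(x)$. These are determined by $\pi(x)$ modulo $L_K$.
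\end{proof}

\section{Kakutani Equivalence} \label{kakutani}

In this section we assume that $A\subset Z_\xi$ and $A'\subset Z_\eta$ are nearly clopen sets of positive measure, and that $\phi:A\to A'$ is a finitary isomorphism of the induced transformations. We do not assume that the two sets have the same measure. Our goal is to prove that $\xi\,E\,\eta$.

By Lemma \ref{basic}, the return times to $A$ and $A'$ are bounded by an integer $C$. For almost every $x\in A$, put $y=\phi(x)$. Let $(t_i)_{i\in\z}$ and $(t_i')_{i\in\z}$ be the successive times at which $x$ visits $A$ and $y$ visits $A'$, with $t_0=t_0'=0$. Let $\tau=\tau_x$ be the map with $\tau(t_i)=t_i'$ that is affine on each $[t_i,t_{i+1}]$. It is a $C$-clock, and the clock associated with $\phi^{-1}$ is $\tau^{-1}$. Below, ``large $k$'' means larger than a bound depending on $\phi$ but not on $x$.

\subsection{Matching of Segments}

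\begin{lemma} \label{segments}
The following holds for all large $k$ and almost every $x\in A$. Let $I$ be an interval such that $I$ and $\tau(I)$ both have length at least $2D^{2n}\ell_{k-1}$. Suppose that $I$ lies in the $i$-th segment of a $k$-block of $x$, that $\tau(I)$ lies in the $i'$-th segment of a $k$-block of $y$, and that both segments are regular. Then $i=i'$.
\end{lemma}

\begin{proof}
Put $m=C$, and let $y\langle t\rangle$ be the word of the $m$-block of $y$ containing $t$. For an integer $t$ with $t_q\leq t<t_{q+1}$, consider the function
\[ z\mapsto y\langle\tau(t+z)\rangle, \qquad 0\leq z<1 . \]
It is determined by the numbers $t-t_q$, $t_{q+1}-t_q$ and $t'_{q+1}-t'_q$, together with the words of the $m$-blocks of $\phi(T^{t_q}x)$ at the times $0,\ldots,C$. These data form a nearly continuous function of $T^tx\in Z_\xi$ with finite range. By Lemma \ref{basic} there are an $r$ and a union $G$ of cylinders of radius $r$, of measure greater than $3/4$, such that whenever $T^tx\in G$ the displayed function is determined by the symbols of $x$ on $[t-r,t+r]$.

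Write $\ell=\ell_{k-1}$. By unique ergodicity, if $k$ is large, then in every $(k-1)$-block more than half of the times $t$ satisfy $T^tx\in G$ and are at distance more than $r$ from both ends. Together with Lemma \ref{clean}(1), this shows:
\begin{equation} \label{localrule}
\parbox{0.8\textwidth}{for any family of clean $(k-1)$-blocks $[t,t+\ell)$ of $x$ of one type, the word $y\langle\tau(t+z)\rangle$ is the same for all blocks of the family, for a set of $z\in[0,\ell)$ of measure greater than $\ell/2$.}
\end{equation}

Suppose that $i>i'$, and that $k>m$. The interval $I$ contains a run $I_0$ of some word $v$. Its image has length at least $D^{2i}\ell/C\geq(N+1)D^{2i'}\ell$. By \eqref{allruns}, $\tau(I_0)$ contains a run of every $v'\in\W_{k-1}$; let $t'(v')$ be the time at which this run starts. The preimage of the run lies in $I_0$, and has length at least $D^2\ell/C\geq3\rho_{k-1}$. Fix a phase and a $B$-word. By Lemma \ref{clean}(2), the preimage contains a clean $(k-1)$-block $[t(v'),t(v')+\ell)$ with this phase and $B$-word. All of these blocks have the word $v$, so they are of one type.

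Define $C$-clocks by $\tau_{v'}(z)=\tau(t(v')+z)-t'(v')$. For $0\leq z<\ell$ we have
\[ v'\langle\tau_{v'}(z)\rangle_m=y\langle\tau(t(v')+z)\rangle . \]
By \eqref{localrule}, this word is independent of $v'$ for more than half of the $z\in[0,\ell)$. That contradicts Lemma \ref{matching} at stage $k-1$. The same argument applied to $\phi^{-1}$ excludes $i<i'$.
\end{proof}

\subsection{The Time Change is Bounded}

Let $\|\cdot\|_k$ denote the distance to $0$ in $\rr/\ell_k\z$. An element of $\Omega$ determines a point of this circle through its residue modulo $\ell_k$.

\begin{lemma} \label{alignment}
For all large $k$, almost every $x\in A$ and all $t\in\rr$,
\[ \big\|\pi(y)+\tau(t)-\pi(x)-t\big\|_k\leq kJH . \]
\end{lemma}

\begin{proof}
Let $k>C(2C+5)$. Consider $(2C+5)J$ consecutive segments of $k$-blocks of $x$, the first of which contains $t$. By \eqref{nchoice}, their union and its image under $\tau$ both have length at most $\ell_k$. Each therefore meets at most two $k$-blocks, and so at most $2J$ irregular segments. The preimage of a segment of $y$ meets at most $C+1$ segments of $x$. Since $2J+2J(C+1)<(2C+5)J$, one of our segments is regular and has an image that meets only regular segments of $y$.

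This image has length at least $H/C$. It therefore has a subinterval of length at least $H/(2C)$ inside one segment of $y$. The preimage $I$ of that subinterval has length at least $H/(2C^2)$, which exceeds $2D^{2n}\ell_{k-1}$ by \eqref{Dchoice} and \eqref{Mchoice}. By Lemma \ref{segments}, the two segments occupy the same place in their $k$-blocks. So at any $t^*\in I$ the quantity to be estimated is at most $H$. Finally, $|t-t^*|\leq(2C+5)JH$, and the function $t\mapsto\tau(t)-t$ is $C$-Lipschitz. The quantity at $t$ is thus at most $H+C(2C+5)JH\leq kJH$.
\end{proof}

\begin{proposition} \label{rotation}
There is a $g\in\Omega$ such that $\|g\|_k\leq kJH$ for all large $k$, and such that $x\mapsto f_\eta(\pi(x)+g)$ is nearly continuous on $Z_\xi$.
\end{proposition}

\begin{proof}
Fix one large $k$. By \eqref{nchoice}, $kJH\leq\ell_k/4$. The function $\tau(t)-t$ is continuous and vanishes at $0$, so Lemma \ref{alignment} forces $|\tau(t)-t|\leq\ell_k/2$ for all $t$.

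Define $\Delta:A\to\Omega$ by $\Delta(x)=\pi(\phi(x))-\pi(x)$. Then $\Delta(T^{t_i}x)=\Delta(x)+t_i'-t_i$. So $\Delta$ takes only finitely many values along almost every orbit of the induced transformation. By the ergodic theorem, the distribution of $\Delta$ is carried by a finite set. As $\Delta$ is nearly continuous, there is a $g$ for which $A_0=\{x\in A:\Delta(x)=g\}$ is nearly clopen and of positive measure. Lemma \ref{alignment} with $t=0$ gives the bound on $\|g\|_k$.

For $x\in Z_\xi$, let $q\geq0$ be least with $T^{-q}x\in A_0$, and put $\psi(x)=T^q\phi(T^{-q}x)$. The map $\psi$ is nearly continuous, and preimages of null sets under it are null. Moreover $\pi(\psi(x))=\pi(x)+g$. Hence $f_\eta(\pi(x)+g)$ is almost everywhere equal to the flag symbol of $\psi(x)$ at time $0$.
\end{proof}

\subsection{Recovering the Parameter}

\begin{proposition} \label{necessity}
If $Z_\xi$ and $Z_\eta$ are nearly continuously Kakutani equivalent, then $\xi\,E\,\eta$.
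\end{proposition}

\begin{proof}
Take $g$ from Proposition \ref{rotation}. Let $\gamma_k\in(-\ell_k/2,\ell_k/2]$ be the integer congruent to $g$ modulo $\ell_k$, so that $|\gamma_k|\leq kJH$ for large $k$. Let $g_k\in\z/p_k$ be the residue of $g-\gamma_k$ modulo $p_k$. We verify \eqref{bounded} for this sequence.

Fix $j$. The set of $\omega$ with $d_1=\cdots=d_{j-1}=0$, $d_j=1$ and $d_i\notin\Gamma_i$ for all $i$ has positive measure, and $f_\eta=0$ on it. We can therefore choose $x^*\in Z_\xi$ and $r\in\n$ such that $\pi(x^*)+g$ lies in this set and
\begin{equation} \label{noflag}
f_\eta(\pi(x)+g)=0 \quad\text{for almost every $x$ that agrees with $x^*$ on } [-r,r].
\end{equation}
We may assume that the $2$-adic coordinate of $\pi(x^*)$ is not an integer. Then for all sufficiently large $k$ the interval $[-r-1,r]$ lies in one $(k-1)$-block of $x^*$, and $x^*$ has no flag of level $k$ or higher in $[-r,r]$. Fix such a $k>j$, large enough also that $|\gamma_k|\leq kJH$ and $|\Lambda_{k-1,j}|>k+2r$. Write $\ell=\ell_{k-1}$ and $\lambda=\lambda_{k-1,j}$. The residue $\lambda^*$ of $\pi(x^*)+g$ modulo $\ell$ belongs to $\Lambda_{k-1,j}$.

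Let $o\in V_k\cup\{*\}$ and $h\in\z/p_k$. Abbreviate $a=a^{\xi|k}_{j,o}(h)$ and $a'=a^{\eta|k}_{j,o}(h+g_k)$. Choose $s$ with $\lambda(s+a')=\lambda^*$, let $d$ be the station of the label $(j,o,s)$, and put $P=d\ell+\lambda^*$. Since stations are far from the ends of a block, $0\leq P-\gamma_k<\ell_k$. Consider the points $x\in Z_\xi$ with these properties:
\begin{enumerate}
\item the $k$-block containing time $0$ is clean and starts at time $-(P-\gamma_k)$;
\item the phase of this block is congruent to $h$ modulo $p_k$;
\item $\pi(x)\equiv\pi(x^*)\pmod{L_{k-1}}$;
\item the $(k-1)$-block containing time $0$ has the same word and $B$-word as in $x^*$.
\end{enumerate}
They form a set of positive measure. Indeed, $P-\gamma_k\equiv\pi(x^*)\pmod\ell$, so by the Chinese remainder theorem one phase satisfies (2) and (3). Any word of $\W_{k-1}$ occurs in any given slot of some word of $\W_k$, and every word of $B$ extends in both directions. So (2), (3) and (4) hold for some type of $k$-block, and by Lemma \ref{clean}(3) almost every orbit visits the set.

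Let $x$ be such a point. The $k$-block of $\pi(x)+g$ containing time $0$ starts at time $-P$. Its phase is congruent to $h+g_k$ modulo $p_k$. By \eqref{flagposition} and the choice of $s$, we have $f_\eta(\pi(x)+g)=1$. By \eqref{noflag}, almost every such $x$ differs from $x^*$ somewhere in $[-r,r]$. On this interval (3) and (4) show that $x$ and $x^*$ have the same markers, skeleton symbols, symbols of $B$, and flags of level less than $k$. Neither point has a flag of level greater than $k$ there, and $x^*$ has none of level $k$. Hence $x$ has a flag of level $k$ at some time in $[-r,r]$.

The position of this flag in its $k$-block is within $r$ of $P-\gamma_k$. Since $|\gamma_k|+r+\ell<4kJH$, its station must be $d$. Its position is therefore $d\ell+\lambda(s+a)$, and
\[ \big|\lambda(s+a)-\lambda(s+a')+\gamma_k\big|\leq r . \]
Taking $o=*$ gives $|\gamma_k|\leq r$. So $|\lambda(s+a)-\lambda(s+a')|\leq2r$ for every $o$ and $h$. As $\lambda$ is an increasing enumeration of a set of integers, $a-a'$ is congruent modulo $|\Lambda_{k-1,j}|$ to an integer of absolute value at most $2r$. Since $|a-a'|\leq k$ and $|\Lambda_{k-1,j}|>k+2r$, we conclude that $|a-a'|\leq2r$.

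For this $j$, we have bounded the left side of \eqref{bounded} by $2r$ for all but finitely many $k$. For each remaining $k$ it is at most $k$. So a suitable $\alpha(j)$ exists, and Proposition \ref{normal} gives $\xi\,E\,\eta$.
\end{proof}

\section{Bernoulli Shifts, the Binary Odometer and the Morse System} \label{proofs}

The implications $(2)\Rightarrow(3)\Rightarrow(4)$ in Theorem \ref{main} are trivial. If $B$ is a single point and $Y_\xi=X_\xi$, then Propositions \ref{model}, \ref{sufficiency} and \ref{necessity} give the rest. This proves the theorem for $Y=\Omega$.

\begin{proof}[Proof of Corollary \ref{complete}]
The relations are analytic by Lemma \ref{analytic}. Every analytic equivalence relation on a Polish space is Borel reducible to one on $\{0,1\}^\n$, and the processes $X_\xi$ use eight letters. This proves completeness. If $E$ has a class that is not Borel, then so has any relation to which $E$ is Borel reducible. Finally, Kechris and Louveau \cite{KL} proved that eventual equality of sequences of real numbers is not Borel reducible to the orbit relation of any Borel action of a Polish group.
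\end{proof}

\subsection{Bernoulli Shifts}

We shall choose $B$ so that a clopen subset of it induces a Bernoulli transformation in $\Omega\times B$. A function $\Phi$ of modulus one is \emph{cohomologous to a constant} if $\Phi=\vartheta\cdot(u\circ T)/u$ for a constant $\vartheta$ and a measurable function $u$ of modulus one.

\begin{lemma} \label{cocycle}
Let $(B_0,\nu,T)$ be an infinite strictly ergodic subshift. There is a nearly clopen set $U\subset B_0$ such that $\zeta^{\one_U}$ is not cohomologous to a constant for any root of unity $\zeta\neq1$.
\end{lemma}

\begin{proof}
For $|\Phi|=1$, put $\osc\Phi=\inf_{|\vartheta|=1}\|\Phi-\vartheta\|_2$. Then $\osc(\Phi\overline{\Phi'})\leq\osc\Phi+\osc\Phi'$. Consider the countably many pairs $(\zeta,u_0)$ in which $\zeta\neq1$ is a root of unity and $u_0$ is a locally constant function whose values are roots of unity. For such a pair write
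\[ N^U_m=\sum_{t=0}^{m-1}\one_U\circ T^t, \qquad \Phi^U_m=\zeta^{N^U_m}\,\frac{u_0}{u_0\circ T^m}. \]
If $\zeta^{\one_U}=\vartheta\cdot(u\circ T)/u$, then $\osc\Phi^U_m\leq2\|u-u_0\|_2$ for all $m$, and $u_0$ can be taken arbitrarily close to $u$. So it suffices to arrange that for every pair there is an $m$ with
\begin{equation} \label{oscillation}
\osc\Phi^U_m>|\zeta-1|/6 .
\end{equation}

Enumerate the pairs, and fix $b_0\in B_0$. We take $U=\bigcup_iU_i$, where the $U_i$ are disjoint clopen sets that omit $b_0$ and lie in clopen neighborhoods $O_i$ decreasing to $\{b_0\}$. The boundary of $U$ is then contained in $\{b_0\}$, so $U$ is nearly clopen.

At step $i$, let $U'$ be the union of the sets chosen so far. Take $O_i$ disjoint from $U'$, and take a nonempty clopen set $O\subset O_i\setminus\{b_0\}$. Let $2m$ be at least the largest return time to $O$. The usual greedy choice of markers gives a clopen set $W\subset O$ whose return times are at least $2m$, such that every point of $O$ is fewer than $2m$ steps from $W$ along its orbit. The return times to $W$ then lie in $[2m,6m]$. Hence $N^W_m$ takes only the values $0$ and $1$, the latter with probability $p=m\nu(W)\in[1/6,1/2]$. For the $i$-th pair it follows that
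\[ \osc\Phi^{U'}_m+\osc\Phi_m^{U'\cup W}\geq\osc\zeta^{N^W_m}\geq|\zeta-1|\sqrt{p(1-p)}>|\zeta-1|/3 . \]
So one of the choices $U_i=\emptyset$ and $U_i=W$ makes \eqref{oscillation} hold for $U'\cup U_i$. The inequality is strict, and it persists for $U$ if $O_{i+1}$ is taken of small enough measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for Bernoulli shifts]
By Krieger's theorem \cite{Kr}, every aperiodic ergodic system of finite entropy is isomorphic to a strictly ergodic subshift. Let $B_0$ be such a model of the Bernoulli shift $Y$, and take $U$ from Lemma \ref{cocycle}. Adjoin $\one_U$ to the symbols of $B_0$. By Lemma \ref{basic} the resulting process is again strictly ergodic, so we may assume that $U$ is clopen.

Let $B$ be the tower over $B_0$ with height function $1+\one_U$. It is a strictly ergodic subshift with clopen base $B_0$. An eigenfunction of $B$ with eigenvalue $\zeta$, restricted to the base, makes $\zeta^{\one_U}$ cohomologous to a constant. So no root of unity other than $1$ is an eigenvalue, and $B$ may be used in Sections \ref{skeleton} - \ref{kakutani}.

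Let $Y_\xi$ be the system that $Z_\xi$ induces on the clopen set $X_\xi\times B_0$. We code it as a process by the words, of length one or two, read between consecutive visits. It is strictly ergodic and depends continuously on $\xi$. Measurably, it is the group extension
\[ (\omega,b)\mapsto\big(\omega+1+\one_U(b),\,Tb\big) \qquad\text{on } \Omega\times B_0 . \]
This extension is weakly mixing. To see it, expand an eigenfunction in the characters of $\Omega$. A nontrivial character takes at $1$ a value $\zeta\neq1$ that is a root of unity. If its coefficient were nonzero, that coefficient would have constant modulus and would make $\zeta^{\one_U}$ cohomologous to a constant. So the eigenfunction depends on $b$ alone, and it is constant because $B_0$ is weakly mixing.

Rudolph \cite{Ru} proved that a weakly mixing compact group extension of a Bernoulli shift is Bernoulli. A compact group extension has the entropy of its base, so $Y_\xi$ is isomorphic to $Y$ by Ornstein's theorem \cite{O}.

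If $\xi\,E\,\eta$, the product of the isomorphism in Proposition \ref{sufficiency} with the identity of $B$ restricts to a finitary isomorphism of $Y_\xi$ and $Y_\eta$. Conversely, a nearly continuous Kakutani equivalence of $Y_\xi$ and $Y_\eta$ is also one of $Z_\xi$ and $Z_\eta$, and Proposition \ref{necessity} gives $\xi\,E\,\eta$.
\end{proof}

\subsection{The Binary Odometer and the Morse System}

We use two published results. Any two adding machines are nearly continuously even Kakutani equivalent \cite{RR1}, and the Morse minimal system is nearly continuously even Kakutani equivalent to the binary odometer \cite{DS}.

\begin{proof}[Proof of Theorem \ref{morse}]
Represent the binary odometer by the period-doubling subshift, to which it is finitarily isomorphic. In both cases $Y$ is now a strictly ergodic subshift. By the results just quoted, there are nearly clopen sets $A'\subset Y$ and $A\subset\Omega$ of the same positive measure, and a finitary isomorphism $\theta:A'\to A$ of the induced transformations. Both return times are bounded.

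Construct $X_\xi$ with $B$ a single point. For $y\in A'$, let $\Psi_\xi(y)$ be the part of the $\xi$-name of $\theta(y)$ from time $0$ up to, but not including, the first return to $A$. For $y\notin A'$, let $\Psi_\xi(y)$ be a blank. Let $Y_\xi$ be the process with symbols $(y_t,\Psi_\xi(T^ty))$. It is measurably isomorphic to $Y$, its alphabet is finite and independent of $\xi$, and it depends continuously on $\xi$.

The system that $Y_\xi$ induces on the set of nonblank symbols is finitarily isomorphic to the system that $X_\xi$ induces on $\pi^{-1}(A)$. In one direction we concatenate the words $\Psi_\xi$. In the other we recover $y$ as $\theta^{-1}(\pi(x))$, and cut $x$ into words at its visits to $\pi^{-1}(A)$. The two inducing sets have equal measure, so $Y_\xi$ is nearly continuously even Kakutani equivalent to $X_\xi$. The equivalence of (1), (3) and (4) now follows from Theorem \ref{main} for $\Omega$ and Lemma \ref{analytic}.

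It remains to see that $Y_\xi$ is strictly ergodic. Fix a cylinder of $Y_\xi$. Consider the length of the excursion from one nonblank symbol to the next, and the number of visits to the cylinder during that excursion. Through the isomorphism above, both are nearly continuous functions with finite range on $\pi^{-1}(A)$. Extend them by zero to $X_\xi$. By Lemma \ref{basic}, their ergodic averages converge uniformly on a set of full measure. Taking the ratio, and using that excursions have bounded length, we see that the frequency of the cylinder in $Y_\xi$ converges uniformly on a set of full measure. A second application of Lemma \ref{basic} finishes the proof.
\end{proof}

\end{document}
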